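\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The boundary complex of the $k$-Cauchy-Fueter complex]
{On a short construction of the boundary complex of the $k$-Cauchy-Fueter complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-Cauchy-Fueter complex induces a boundary complex on a real hypersurface of $\mathbb H^{n+1}$, which was computed by W.~Wang. We give a short proof of his theorem, including both components of every operator. In all degrees but one, passing to the boundary is a substitution, which replaces the two conormal forms by multiples of a single Grassmann variable. Between these degrees the boundary operator is a derivation, and can be read off on generators. The remaining degree is handled by the identity $\varrho\,\delta(\varrho)=0$. We also prove the Hartogs-Bochner extension for $k$-regular functions without formal power series or Hodge-Laplacians.
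\end{abstract}

\maketitle

\section{Introduction}

Restricting the Dolbeault complex to a real hypersurface gives the tangential Cauchy-Riemann complex. Andreotti, Hill, \L ojasiewicz, MacKichan and Nacinovich \cite{AHLM,AN} extended this construction to general differential complexes. In several quaternionic variables, the complexes of interest are the $k$-Cauchy-Fueter complexes (cf. \cite{Ba,W10}). Their tangential versions were first found on the left and right quaternionic Heisenberg groups \cite{W11,SW20}. Wang \cite{W} then computed the boundary complex on an arbitrary hypersurface, and deduced the Hartogs-Bochner extension for $k$-regular functions. Shi and Wang \cite{SW24} obtained an analogous extension theorem for several Dirac operators.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{W}. We know of no earlier proof other than the original one. We keep the notation of \cite{W}, but use none of its results.

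\subsection{The $k$-Cauchy-Fueter complex}
On $\mathbb H^{n+1}=\mathbb R^{4n+4}$, let $x_{4l+1},\dots,x_{4l+4}$ be the real components of $q_{l+1}$, and let $\partial_j=\partial/\partial x_j$. For $l=0,\dots,n$, put
\begin{equation}\label{eq:nabla}
\begin{pmatrix}\nabla_{2l}^{0'}&\nabla_{2l}^{1'}\\ \nabla_{2l+1}^{0'}&\nabla_{2l+1}^{1'}\end{pmatrix}
:=\begin{pmatrix}-\partial_{4l+3}-\mathbf i\partial_{4l+4}&-\partial_{4l+1}-\mathbf i\partial_{4l+2}\\
\partial_{4l+1}-\mathbf i\partial_{4l+2}&-\partial_{4l+3}+\mathbf i\partial_{4l+4}\end{pmatrix}.
\end{equation}
The determinant of this matrix is the Laplacian $\Delta_l$ in the variable $q_{l+1}$. Repeated indices are summed, over $\dot A=0,\dots,2n+1$, $A=0,\dots,2n-1$ and $A'=0',1'$. Primed indices are raised and lowered by the rule
\begin{equation}\label{eq:raise}
v^{0'}=v_{1'},\qquad v^{1'}=-v_{0'},\qquad\text{so that}\quad v^{A'}w_{A'}=-v_{A'}w^{A'}.
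\end{equation}

Let $\{\omega^{\dot A}\}$ be a basis of $\mathbb C^{2n+2}$, and let $\mathbb C^{2n}$ be the span of the $\omega^A$. A \emph{form} is a function with values in $\wedge^*\mathbb C^{2n+2}$. We write exterior products without the sign $\wedge$, and vector fields act on the coefficients of a form in the basis $\{\omega^{\dot A}\}$. The operators $d^{A'}:=\omega^{\dot A}\nabla_{\dot A}^{A'}$ of \cite{WW} are odd derivations of the algebra of forms. Since the $\nabla_{\dot A}^{A'}$ commute, $d^{A'}d^{B'}=-d^{B'}d^{A'}$.

We regard $\odot^\sigma\mathbb C^2$ as the space of homogeneous polynomials of degree $\sigma$ in $s^{0'},s^{1'}$, and put $\partial_{A'}=\partial/\partial s^{A'}$. Fix $k\ge0$. For $j\geq0$ let
\[
\mathcal V_j:=\odot^{\sigma_j}\mathbb C^2\otimes\wedge^{\tau_j}\mathbb C^{2n+2},\qquad
(\sigma_j,\tau_j):=\begin{cases}(k-j,\ j),& j\le k,\\ (j-k-1,\ j+1),& j>k.\end{cases}
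\]
The \emph{$k$-Cauchy-Fueter complex} on an open set $U$ consists of the spaces $\Gamma(U,\mathcal V_j)$ of smooth $\mathcal V_j$-valued functions, with the operators
\begin{equation}\label{eq:D}
\mathcal D_j:=\begin{cases}p_{A'}d^{A'},& j\ne k,\\ d^{0'}d^{1'},& j=k,\end{cases}
\qquad\text{where}\quad
p_{A'}:=\begin{cases}\partial_{A'},& j<k,\\ s_{A'},& j>k.\end{cases}
\end{equation}

\subsection{The boundary complex}
As in \cite{W}, we describe the boundary complex where the boundary is a graph. Let $\phi$ be a smooth real function on an open subset of $\mathbb H^n\times\operatorname{Im}\mathbb H$, and put
\[
\varrho:=x_{4n+1}-\phi(q_1,\dots,q_n,\operatorname{Im}q_{n+1}).
\]
We work in $U=\{|\varrho|<\epsilon\}$, $0<\epsilon\le\infty$, where $D=\{\varrho>0\}$ and $bD=\{\varrho=0\}$. The \emph{boundary complex} is the quotient of $\Gamma(U,\mathcal V_\bullet)$ by the subcomplex $\mathcal J_\bullet$ of sections with zero Cauchy data (see Subsection \ref{sub:def}).

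Put $\Omega^{A'}:=d^{A'}\varrho$ and $\E:=-d^{0'}d^{1'}\varrho$. The forms $\omega^A,\Omega^{A'}$ are a frame of $\mathbb C^{2n+2}$ (see Subsection \ref{sub:Z}). Expanding in this frame, we write
\begin{align}
d^{A'}f&=\omega^AZ_A^{A'}f+\Omega^{B'}\T_{B'}^{A'}f+\Omega^{A'}\partial_{4n+1}f\qquad\text{for scalar }f,\label{eq:ZT}\\
\E&=\E_0+\Omega^{A'}\E_{A'}+\Omega^{0'}\Omega^{1'}\E_{0'1'}.\label{eq:E}
\end{align}
This defines tangential vector fields $Z_A^{A'},\T_{B'}^{A'}$, and forms $\E_0,\E_{A'},\E_{0'1'}$ with values in $\wedge^*\mathbb C^{2n}$. Set
\[
\fd^{A'}:=\omega^AZ_A^{A'},\qquad \T^{A'0'}:=\T^{A'}_{1'},\qquad \T^{A'1'}:=-\T^{A'}_{0'},
\]
and $\mathscr V^{\sigma,\tau}:=\odot^\sigma\mathbb C^2\otimes\wedge^\tau\mathbb C^{2n}$, which is zero unless $0\le\tau\le2n$. Brackets denote skew-symmetrization, as in $\T^{[0'1']}=\frac12(\T^{0'1'}-\T^{1'0'})$.

\begin{thm}[{Wang \cite[Theorems 1.1 and 4.1]{W}}]\label{thm:main}
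The boundary complex of the $k$-Cauchy-Fueter complex is isomorphic to the differential complex
\[
0\longrightarrow\Gamma(bD,\mathscr V_0)\xrightarrow{\mathscr D_0}\Gamma(bD,\mathscr V_1)\xrightarrow{\mathscr D_1}\Gamma(bD,\mathscr V_2)\longrightarrow\cdots,
\]
where
\[
\mathscr V_j=\mathscr V^{\sigma_j,\tau_j}\oplus\mathscr V^{\sigma_{j+1},\tau_j-1}\quad(j\neq k),\qquad
\mathscr V_k=\mathscr V^{0,k}\oplus\mathscr V^{0,k}.
\]
For $\F=(\F_1,\F_2)$, the first component of $\mathscr D_j\F$ is
\begin{equation}\label{eq:first}
\mathscr D_j^{(1)}\F=\begin{cases}
p_{A'}\fd^{A'}\F_1+\E_0\F_2,& j\ne k,\\
\fd^{0'}\fd^{1'}\F_1-\E_0(\T^{1'0'}\F_1+\F_2),& j=k,
\end{cases}
\end{equation}
with $p_{A'}$ as in \eqref{eq:D}. The second component is
\begin{align}
\mathscr D_j^{(2)}\F={}&-p_{A'}(\fd^{A'}+\E^{A'})\F_2-p_{A'}p_{B'}\T^{A'B'}\F_1,\qquad j\ne k-1,k,\label{eq:second}\\
\mathscr D_{k-1}^{(2)}\F={}&\fd^{[0'}\fd^{1']}\F_2-\fd^{A'}(\E_{A'}\F_2)+\E_0(\T^{[0'1']}+\E_{0'1'})\F_2\label{eq:second-k-1}\\
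&-\partial_{A'}\fd^{B'}\T_{B'}^{A'}\F_1,\notag\\
\mathscr D_k^{(2)}\F={}&s^{A'}\big[(\T_{A'}^{0'}\fd^{1'}-\fd^{0'}\T_{A'}^{1'})\F_1-\fd_{A'}\F_2-\E_{A'}(\T^{1'0'}\F_1+\F_2)\big].\label{eq:second-k}
\end{align}
\end{thm}

\begin{rem}
Three points matter when comparing this with the arXiv text of \cite{W}.

(1) The statement there writes $-\fd^{0'}\fd^{1'}\varrho$ for $\E_0$. Since $\fd^{A'}\varrho=0$, this has to be read as \eqref{eq:E}, which is the definition used in the proof there.

(2) The complex is displayed there up to $\mathscr V_{2n-1}$; we treat all degrees. The second summand of $\mathscr V_0$ vanishes for $k\ge1$. For $k=0$ it records the normal derivative, as in \cite[Section 5]{W}.

(3) Formula \eqref{eq:second-k} is given there through the coefficients of $s^{A'}$, with its first operator written as $2\T_{A'}^{[0'}\fd^{1']}$. Our order of the factors is the one obtained in the proof there.
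\end{rem}

The proof in \cite{W} finds generators of $\mathcal J_j$ separately for $j<k$, $j=k$, $j=k+1$ and $j>k+1$. It then builds two families of bases for the quotients, and reduces $\mathcal D_j$ modulo $\mathcal J_{j+1}$ on each basis element. We write down the quotient maps instead. On the conormal forms they are given by two rules:
\begin{equation}\label{eq:rules}
\Omega^{A'}\longmapsto p^{A'}\theta\quad(j\ne k),\qquad\qquad
\Omega^{A'}v\longmapsto-\varrho\,d^{A'}v\quad(j=k),
\end{equation}
where $\theta$ is one new Grassmann variable. The first rule is a homomorphism of algebras, and it carries $p_{A'}d^{A'}$ to a derivation. Thus, on both sides of the middle degree at once, the boundary operator is just the Leibniz rule applied to $\F_1+\theta\F_2$. The second rule comes from $\varrho\,\delta(\varrho)=0$, and replaces the analysis of the boundary terms of a double integration by parts. Neither generators of $\mathcal J_j$ nor bases of $\odot^\sigma\mathbb C^2$ are needed.

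Several ingredients are not new. The expansion \eqref{eq:ZT} is Wang's, and so is the direct evaluation of the two middle operators in Subsection \ref{sub:middle}. Expressing Cauchy data through the characteristic function of $D$ is classical. Viewing $p_{A'}d^{A'}$ as one differential depending on parameters is the idea behind the twistor constructions \cite{Ba,W10,W11}. Our substitution is modelled on the description of $\overline\partial_b$ as $\overline\partial$ modulo $\varrho$ and $\overline\partial\varrho$ \cite{KR}, and on the splitting of the exterior derivative by a contact form (cf. \cite{Ru}).

\subsection{The Hartogs-Bochner extension for $k$-regular functions}
Solutions of $\mathcal D_0f=0$ are called \emph{$k$-regular}, and elements of the kernel of the first operator of the boundary complex are called \emph{$k$-CF}. For $k\ge1$, a $k$-CF function is a $\odot^k\mathbb C^2$-valued function on $bD$. For $k=0$ it consists of a boundary value and a normal derivative.

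\begin{thm}[{Wang \cite[Theorem 1.2]{W}}]\label{thm:HB}
Suppose that $n\ge1$, that $D\subset\mathbb H^{n+1}$ is a smoothly bounded, relatively compact domain, and that $\overline D$ has connected complement. Then every smooth $k$-CF function on $bD$ extends to a $k$-regular function on $D$ that is smooth on $\overline D$.
\end{thm}

The case $k=1$ goes back to Maggesi, Pertici and Tomassini \cite{MPT}. The proof in \cite{W} constructs a formal solution along $bD$, applies Whitney's extension theorem, and inverts a Hodge-Laplacian of fourth order. Working with the characteristic function of $D$, we need only the ordinary Laplacian and boundary regularity for its Dirichlet problem.

Section 2 sets up the frame and recalls the definition of zero Cauchy data. Sections 3 and 4 treat the two rules in \eqref{eq:rules}, and together prove Theorem \ref{thm:main}. Theorem \ref{thm:HB} is proved in Section 5.

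\section{Preliminaries}

\subsection{Complex tangential vector fields}\label{sub:Z}
Put $\mathbf N_{0'}^{A'}:=\nabla_{2n}^{A'}$ and $\mathbf N_{1'}^{A'}:=\nabla_{2n+1}^{A'}$. By \eqref{eq:nabla}, the matrix $(\mathbf N_{C'}^{A'}\varrho)$ has determinant $\sum_{i=1}^4(\partial_{4n+i}\varrho)^2\ge1$. Hence $\omega^A,\Omega^{A'}$ are a frame. Let $(R_{B'C'})$ be the inverse matrix, and put $Y_{B'}^{A'}:=R_{B'C'}\mathbf N_{C'}^{A'}$, so that $Y_{B'}^{A'}\varrho=\delta_{B'}^{A'}$. Comparing the coefficients of $\omega^{\dot A}$ in \eqref{eq:ZT} gives
\[
Z_A^{A'}=\nabla_A^{A'}-(\nabla_A^{B'}\varrho)Y_{B'}^{A'},\qquad
\T_{B'}^{A'}=Y_{B'}^{A'}-\delta_{B'}^{A'}\partial_{4n+1}.
\]
These are the vector fields of \cite{W}. They annihilate $\varrho$. Their coefficients, like those of $\Omega^{A'}$ and $\E$, do not depend on $x_{4n+1}$.

\subsection{Notations}
Let $\mathcal A$ be the algebra of smooth forms on $U$. Let $\mathcal B$ be the subalgebra of forms that take values in $\wedge^*\mathbb C^{2n}$ and do not depend on $x_{4n+1}$. Restriction identifies $\mathcal B$ with $\Gamma(bD,\wedge^*\mathbb C^{2n})$. The operators $\fd^{A'}$ and $\T_{B'}^{A'}$ preserve $\mathcal B$. By \eqref{eq:ZT} and the anticommutativity of the $d^{A'}$,
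\begin{equation}\label{eq:structure}
\begin{gathered}
d^{A'}a=\fd^{A'}a+\Omega^{B'}\T_{B'}^{A'}a\qquad(a\in\mathcal B),\\
d^{1'}\Omega^{0'}=-d^{0'}\Omega^{1'}=\E,\qquad d^{0'}\Omega^{0'}=d^{1'}\Omega^{1'}=0.
\end{gathered}
\end{equation}
A smooth form vanishing on $bD$ is divisible by $\varrho$. So every $u\in\mathcal A$ has a unique expansion
\begin{equation}\label{eq:expansion}
u=a+\Omega^{A'}b_{A'}+\Omega^{0'}\Omega^{1'}c+\varrho w,\qquad a,b_{A'},c\in\mathcal B,\quad w\in\mathcal A.
\end{equation}
We write $\pi u:=a$. Sections of $\mathcal V_j$ have the same expansion, with coefficients that are polynomials in $s$.

\subsection{Definition of the boundary complex}\label{sub:def}
Following \cite{AHLM,AN}, let $\mathcal J_j$ be the space of $u\in\Gamma(U,\mathcal V_j)$ with \emph{zero Cauchy data}, that is,
\[
\int_D\langle\mathcal D_ju,\psi\rangle\,dV=\int_D\langle u,\mathcal D_j^*\psi\rangle\,dV
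\qquad\text{for all }\psi\in C_0^\infty(U,\mathcal V_{j+1}).
\]
If $\chi$ is the characteristic function of $D$, this says exactly that the distribution
\begin{equation}\label{eq:gamma}
\gamma_ju:=\mathcal D_j(\chi u)-\chi\mathcal D_ju
\end{equation}
vanishes. Write $\delta=\delta(\varrho)$ for the Dirac distribution in the coordinate $\varrho$. For smooth $v$,
\begin{equation}\label{eq:jump}
d^{A'}(\chi v)=\chi\,d^{A'}v+\delta\,\Omega^{A'}v,
\end{equation}
and $\delta v=0$ if and only if $v|_{bD}=0$.

To prove Theorem \ref{thm:main}, we give surjections $\Pi_j:\Gamma(U,\mathcal V_j)\to\Gamma(bD,\mathscr V_j)$ with kernel $\mathcal J_j$ such that $\Pi_{j+1}\mathcal D_j=\mathscr D_j\Pi_j$. In terms of \eqref{eq:expansion}, they are
\begin{equation}\label{eq:Pi}
\Pi_ju:=\begin{cases}(a,\ p^{A'}b_{A'}),& j\ne k,\\
(a,\ \pi w-\fd^{A'}b_{A'}+\E_0c),& j=k.\end{cases}
\end{equation}

\section{The boundary complex away from the middle degree}

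\subsection{Vector spaces of the boundary complex}

\begin{prop}\label{prop:spaces}
For $j\ne k$, the map $\Pi_j$ is surjective and its kernel is $\mathcal J_j$.
\end{prop}

\begin{proof}
The maps $p_{0'},p_{1'}:\odot^{\sigma_j}\mathbb C^2\to\odot^{\sigma_{j+1}}\mathbb C^2$ are either the two partial derivatives, with $\sigma_j\geq1$, or the multiplications by $s_{0'},s_{1'}$. In both cases their ranges span the target and their common kernel is zero. The first property gives surjectivity. By \eqref{eq:jump},
\begin{equation}\label{eq:symbol}
\gamma_ju=\delta\,p_{A'}\Omega^{A'}u=\delta\,\big(\Omega^{A'}p_{A'}a-\Omega^{0'}\Omega^{1'}p^{A'}b_{A'}\big).
\end{equation}
By the second property, this vanishes if and only if $a=0$ and $p^{A'}b_{A'}=0$.
\end{proof}

\subsection{The induced operators}

\begin{prop}\label{prop:operators}
For $j\ne k-1,k$, we have $\Pi_{j+1}\mathcal D_j=\mathscr D_j\Pi_j$.
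\end{prop}

\begin{proof}
The same commuting pair $p=(p_{0'},p_{1'})$ is used in degrees $j$ and $j+1$. Both sides of the identity are polynomials in $p$ whose coefficients act only on forms. It therefore suffices to prove it when $p_{0'},p_{1'}$ are commuting indeterminates.

Adjoin an odd variable $\theta$ to $\mathcal B$, and write a pair $(\F_1,\F_2)$ as $\F_1+\theta\F_2$. Then $\Pi_j$ and $\Pi_{j+1}$ are both given by the substitution
\[
\Pi:\mathcal A[p]\longrightarrow\mathcal B[p,\theta],\qquad
a\mapsto a\ \ (a\in\mathcal B),\qquad\varrho\mapsto0,\qquad\Omega^{A'}\mapsto p^{A'}\theta.
\]
It is a homomorphism of $\mathbb C[p]$-algebras, because by \eqref{eq:expansion} the algebra $\mathcal A/\varrho\mathcal A$ is freely generated over $\mathcal B$ by the odd elements $\Omega^{0'},\Omega^{1'}$. For the odd derivation $d:=p_{A'}d^{A'}$, formulae \eqref{eq:structure}, \eqref{eq:E} and \eqref{eq:raise} give
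\begin{align*}
\Pi\,d\varrho&=p_{A'}p^{A'}\theta=0,&
\Pi\,da&=p_{A'}\fd^{A'}a-\theta\,p_{A'}p_{B'}\T^{A'B'}a,\\
\Pi\,d\Omega^{A'}&=p^{A'}\,\Pi\E,&
\Pi\E&=\E_0-\theta\,p_{A'}\E^{A'}.
\end{align*}
Let $\mathscr D$ be the $\mathbb C[p]$-linear odd derivation of $\mathcal B[p,\theta]$ with $\mathscr Da=\Pi\,da$ for $a\in\mathcal B$, and $\mathscr D\theta=\Pi\E$. The maps $\Pi d$ and $\mathscr D\Pi$ obey the same Leibniz rule, vanish on $\varrho\mathcal A$, and agree on $\mathcal B$ and on $\Omega^{0'},\Omega^{1'}$. Hence they are equal. Finally,
\[
\mathscr D(\F_1+\theta\F_2)=\Pi\,d\F_1+(\Pi\E)\F_2-\theta\,p_{A'}\fd^{A'}\F_2.
\]
The part without $\theta$ is \eqref{eq:first}, and the coefficient of $\theta$ is \eqref{eq:second}.
\end{proof}

\section{The boundary complex at the middle degree}

\subsection{The vector space in degree $k$}

\begin{prop}\label{prop:middle}
The map $\Pi_k$ is surjective and its kernel is $\mathcal J_k$.
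\end{prop}

\begin{proof}
By \eqref{eq:jump}, $\gamma_ku=d^{0'}(\delta\,\Omega^{1'}u)+\delta\,\Omega^{0'}d^{1'}u$. The Leibniz rule and $\varrho\delta=0$ give
\begin{equation}\label{eq:rho-gamma}
\gamma_k(\varrho u)=-\varrho\,\gamma_ku=\delta\,\Omega^{0'}\Omega^{1'}u,
\end{equation}
and the right-hand side vanishes exactly when $\pi u=0$. Also, for a $(k-1)$-form $v$, the operator $d^{0'}d^{1'}$ kills both $d^{A'}(\varrho v)$ and $\chi\,d^{A'}(\varrho v)=d^{A'}(\chi\varrho v)$. Thus $d^{A'}(\varrho v)\in\mathcal J_k$. These two facts show that
\[
\varrho w\equiv\varrho\,\pi w,\qquad\Omega^{A'}v\equiv-\varrho\,d^{A'}v\qquad\bmod\mathcal J_k.
\]
By \eqref{eq:structure}, it follows that $\Omega^{A'}b_{A'}\equiv-\varrho\,\fd^{A'}b_{A'}$ and $\Omega^{0'}\Omega^{1'}c\equiv-\varrho\,d^{0'}(\Omega^{1'}c)\equiv\varrho\,\E_0c$. Therefore
\[
u\equiv\F_1+\varrho\F_2\quad\bmod\mathcal J_k,\qquad\text{where }(\F_1,\F_2)=\Pi_ku.
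\]
In particular $\ker\Pi_k\subset\mathcal J_k$. Conversely, let $\gamma_ku=0$. Then $\F_1=\pi u=0$ by \eqref{eq:rho-gamma}. So $\gamma_k(\varrho\F_2)=0$, and $\F_2=0$ by \eqref{eq:rho-gamma} again. Surjectivity holds because $\Pi_k(\F_1+\varrho\F_2)=(\F_1,\F_2)$ for any $k$-forms $\F_1,\F_2\in\mathcal B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:middle}
Since $\gamma_{j+1}\mathcal D_j=-\mathcal D_{j+1}\gamma_j$, we have $\mathcal D_j\mathcal J_j\subset\mathcal J_{j+1}$. By the three propositions above, it remains to evaluate $\Pi_{j+1}\mathcal D_ju$ for $j=k-1$ and $j=k$, on one representative $u$ of each $\F$.

For $j=k-1$, take $u=\F_1+\frac12(s^{1'}\Omega^{0'}-s^{0'}\Omega^{1'})\F_2$. Here $\F_2$ does not depend on $s$, so $\Pi_{k-1}u=\F$. By \eqref{eq:structure},
\[
\mathcal D_{k-1}u=\partial_{A'}d^{A'}\F_1+\E\F_2+\tfrac12(\Omega^{1'}d^{0'}-\Omega^{0'}d^{1'})\F_2.
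\]
The expansion \eqref{eq:expansion} of this form has $w=0$ and
\begin{gather*}
a=\partial_{A'}\fd^{A'}\F_1+\E_0\F_2,\qquad c=(\E_{0'1'}+\T^{[0'1']})\F_2,\\
b_{B'}=\partial_{A'}\T_{B'}^{A'}\F_1+\E_{B'}\F_2+\tfrac12\fd_{B'}\F_2.
\end{gather*}
Its image $(a,\,-\fd^{B'}b_{B'}+\E_0c)$ under $\Pi_k$ is the pair \eqref{eq:first}, \eqref{eq:second-k-1}.

For $j=k$, take $u=\F_1+\varrho\F_2$. Then
\[
d^{1'}u=\fd^{1'}\F_1+\Omega^{A'}\T_{A'}^{1'}\F_1+\Omega^{1'}\F_2+\varrho\,d^{1'}\F_2.
\]
Apply $d^{0'}$, and drop the multiples of $\varrho$ and of $\Omega^{0'}\Omega^{1'}$, which $\Pi_{k+1}$ annihilates. By \eqref{eq:structure}, what remains is
\[
\fd^{0'}\fd^{1'}\F_1-(\E_0+\Omega^{A'}\E_{A'})(\T^{1'0'}\F_1+\F_2)
+\Omega^{A'}\big[(\T_{A'}^{0'}\fd^{1'}-\fd^{0'}\T_{A'}^{1'})\F_1-\fd_{A'}\F_2\big].
\]
The substitution $\Omega^{A'}\mapsto s^{A'}\theta$ gives \eqref{eq:first} and \eqref{eq:second-k}. \qed

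\begin{rem}
After renumbering the quaternionic variables, the same proof applies with any coordinate $\pm x_i$ in place of $x_{4n+1}$. So it covers a neighborhood of every point of a smooth boundary.
\end{rem}

\section{The Hartogs-Bochner extension of $k$-regular functions}

We use Ehrenpreis' method \cite{Eh}, solving the nonhomogeneous equation by a convolution in one variable as in \cite[Theorem 2.3.1]{Ho}. For CR functions, the use of distributions in place of a flat extension is classical (cf. \cite{HL}). Let $m$ be the order of $\mathcal D_0$, so that $m=2$ if $k=0$ and $m=1$ otherwise.

\begin{lem}\label{lem:L}
For $l=0,\dots,n$, there is an operator $L_l$ with constant coefficients, homogeneous of order $2-m$, such that $L_l\mathcal D_0=\Delta_l$. Moreover, $\mathcal D_0L_lg=\Delta_lg$ for every compactly supported $\mathcal V_1$-valued distribution $g$ with $\mathcal D_1g=0$.
\end{lem}

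\begin{proof}
Let $\kappa_l$ extract the coefficient of $\omega^{2l}\omega^{2l+1}$. By \eqref{eq:nabla}, $\kappa_ld^{0'}d^{1'}=\Delta_l$ on functions. For $k=0$ take $L_l=\kappa_l$. For $k\ge1$, Euler's identity gives $(s^{1'}d^{0'}-s^{0'}d^{1'})\mathcal D_0=k\,d^{0'}d^{1'}$, and we take $L_l=k^{-1}\kappa_l(s^{1'}d^{0'}-s^{0'}d^{1'})$.

Now $(\mathcal D_0L_l-\Delta_l)\mathcal D_0=0$. So the second claim follows if, for each $\xi\neq0$, the value $v=\widehat g(\xi)$ of the Fourier transform lies in the range of the symbol of $\mathcal D_0$. The symbol of $d^{A'}$ at $\xi$ is multiplication by a $1$-form $\eta^{A'}$. The forms $\eta^{0'},\eta^{1'}$ are linearly independent, since the symbol of some $\Delta_l$ is nonzero.

If $k=0$, then $\mathcal D_1g=0$ gives $\eta^{0'}v=\eta^{1'}v=0$, so $v$ is a multiple of $\eta^{0'}\eta^{1'}$, as required. If $k\geq1$, it gives $v=\eta^{A'}b_{A'}$ with $\partial_{1'}b_{0'}=\partial_{0'}b_{1'}$. For $k=1$ this follows from $\eta^{0'}\eta^{1'}v=0$. For $k\ge2$ it is the computation \eqref{eq:symbol}, in a basis containing $\eta^{0'},\eta^{1'}$. Euler's identity then gives $v=\eta^{A'}\partial_{A'}(k^{-1}s^{B'}b_{B'})$.
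\end{proof}

We also need boundary regularity for the Dirichlet problem \cite[Section 6.3.2]{Ev}: if $D$ is bounded with smooth boundary, $h\in W^{1,2}(D)$ has zero trace, and $\Delta h\in C^\infty(\overline D)$, then $h\in C^\infty(\overline D)$.

\begin{proof}[Proof of Theorem \ref{thm:HB}]
Here we take $U=\mathbb H^{n+1}$ in the definition of $\mathcal J_j$. Let $u\in\Gamma(U,\mathcal V_0)$ represent the given $k$-CF function, so that $\mathcal D_0u\in\mathcal J_1$. By \eqref{eq:gamma}, the compactly supported $L^2$ function $g:=\chi\mathcal D_0u$ satisfies $\mathcal D_1g=0$. Let $K$ be the fundamental solution of $\Delta_0$ given by the Newton kernel in $q_1$ times the Dirac measure in $(q_2,\dots,q_{n+1})$. Put $h:=K*L_0g$. By Lemma \ref{lem:L},
\[
\mathcal D_0h=K*\Delta_0g=g,\qquad \Delta h=\sum_{l=0}^nL_lg.
\]
Thus $h$ is harmonic on the connected set $\mathbb H^{n+1}\setminus\overline D$. It vanishes when $|(q_2,\dots,q_{n+1})|$ is large, and hence on all of that set.

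So $h$ has compact support, $\widehat h$ is continuous, and the second equation gives $|\xi|^m|\widehat h|\le C|\widehat g|$. Therefore $h\in W^{m,2}(\mathbb H^{n+1})$. As $h$ vanishes outside $\overline D$, its derivatives of order less than $m$ have zero trace on $bD$. In $D$ we have $\Delta h=\sum_lL_l\mathcal D_0u=\Delta u$, so $h|_D\in C^\infty(\overline D)$. The function $u-h$ is $k$-regular in $D$, smooth on $\overline D$, and has the same boundary values as $u$. For $k=0$ it also has the same normal derivative.
\end{proof}

\end{document}
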